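\documentclass[abstract=true,10pt]{scrartcl}
\usepackage{amsthm,amsmath,amssymb,enumerate}
\usepackage[margin=2.4cm]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}{Example}

\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\V}{\mathbb{V}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\de}{\,\mathrm{d}}

\title{Characterizing independence and complete dependence via symmetrization: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The functionals $\Lambda_\varphi$ of Ansari, Langthaler, Fuchs and Trutschnig apply a convex
function $\varphi$ to the difference of two independently drawn conditional distribution
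functions of $Y$ given $X$. Their main theorem says that $\Lambda_\varphi$ lies in $[0,1]$,
with $0$ characterizing independence and $1$ characterizing that $Y$ is a function of $X$.
We give a self-contained proof of about one page, for arbitrary distributions and under the
original assumptions. After a symmetrization, one line of pointwise inequalities gives both
bounds, the normalizing constant and both equality cases. One monotone limit then settles
both characterizations. Neither Jensen's inequality nor a stochastic order is needed, and the
only property of $\varphi$ that enters turns out to be necessary as well as sufficient.
We also shorten the proof of the companion theorem on measures of explainability.
\end{abstract}

\section{Introduction}

If $X$ carries no information on $Y$, all conditional distributions $\PP^{Y|X=x}$ agree. If $X$
determines $Y$, each of them is a point mass. To place a pair $(X,Y)$ between these extremes,
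Ansari, Langthaler, Fuchs and Trutschnig \cite{ALFT} draw two values of $X$ independently and
compare the resulting conditional distribution functions through
\begin{equation}\label{eq:D}
D_\varphi(Y|X):=\int_{\R^2}\int_\R
\varphi\big(F_{Y|X=x_1}(y)-F_{Y|X=x_2}(y)\big)\de\PP^Y(y)\de(\PP^X\otimes\PP^X)(x_1,x_2).
\end{equation}
According to their main result \cite[Theorem 3.2]{ALFT}, for a large class of convex functions
$\varphi$ this quantity is minimal exactly in the first situation and maximal exactly in the
second. Earlier measures with these two properties compare $\PP^{Y|X=x}$ with $\PP^Y$, using an
$L^1$-distance (see \cite{Tru}), an $L^2$-distance (see \cite{AC,Cha,DSS}) or a Wasserstein
distance (see \cite{Wie}). General convexity criteria for measures of that type are given
in \cite{BFGPS}.

The proof in \cite{ALFT} derives the bounds from Jensen's inequality and the convex order. For
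the maximal case it derives the upper bound a second time, treats the exceptional sets by
repeated disintegration, and refers to \cite{AC,Tru} for the last step. Later work has placed
$D_\varphi$ in a wider theory. It is monotone in the conditional convex order of Ansari and
Fuchs \cite{AF}, whose extreme elements are the independent and the completely dependent pairs.
To deduce the theorem in this way one also needs strict monotonicity at both extremes,
see \cite[Section 1.5]{Ans}. For $\varphi(t)=|t|$ and continuous marginals, Siburg
\cite[Theorem 3.1]{Sib} identifies the normalized functional with the rearranged Spearman
correlation, so this case also follows from \cite{SDS}.

Our aim is a proof that needs none of these tools. Since the two draws are exchangeable, only
the even part of $\varphi$ matters. The even part is positive away from $0$ and lies below its
chords, and nothing else about $\varphi$ will be used.

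Section \ref{sec:setting} fixes the notation and illustrates the two points that a proof has to
deal with. Section \ref{sec:main} contains the entire proof, followed by an account of what it
owes to earlier work. Section \ref{sec:add} adds two by-products.

Throughout, $X$ and $Y$ are real random variables on a probability space $(\Omega,\cA,\PP)$,
and $Y$ is non-degenerate, i.e., not almost surely constant. No continuity is assumed. We write
$F$ for the distribution function of $Y$ and $z^+:=\max\{z,0\}$.

\section{Setting and motivating examples}\label{sec:setting}

Let $\varphi\colon[-1,1]\to\R$ be bounded and Borel measurable, as every convex function on
$[-1,1]$ is. Following \cite{ALFT}, set
\[
\alpha_\varphi:=\sup\big\{D_\varphi(\tilde Y|\tilde X):\PP^{\tilde Y}=\PP^Y\big\},
\qquad
\Lambda_\varphi(Y|X):=\alpha_\varphi^{-1}D_\varphi(Y|X),
\]
the latter provided that $\alpha_\varphi>0$. We abbreviate
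\[
s(t):=\varphi(t)+\varphi(-t),\qquad c:=s(1).
\]
A convex $\varphi$ with $\varphi(0)=0$ is called \emph{strictly convex in $0$} if $s(t)>0$ for
all $t\neq0$.

Fix a regular version $F_{Y|X=x}$ of the conditional distribution function, and let $(X',Y')$
be an independent copy of $(X,Y)$, enlarging the probability space if necessary. Denote by $U_y$
and $V_y$ the values of $x\mapsto F_{Y|X=x}(y)$ at $X$ and at $X'$. Then $U_y=\PP(Y\le y|X)$ and
$V_y$ are i.i.d.\ with values in $[0,1]$ and mean $F(y)$, and Fubini's theorem turns
\eqref{eq:D} into
\begin{equation}\label{eq:D2}
D_\varphi(Y|X)=\int_\R\E\,\varphi(U_y-V_y)\de\PP^Y(y).
\end{equation}

\begin{example}[Integrands that change sign]~\\
The function $\varphi(t)=e^t-1$ is convex and strictly convex in $0$, but negative for $t<0$.
So one cannot directly infer from $D_\varphi(Y|X)=0$ that the integrand vanishes. The
symmetrized function $s(t)=2\cosh t-2$ does not have this defect.
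\end{example}

\begin{example}[Gaps in the support]~\\
Eq.~\eqref{eq:D2} only gives information on thresholds $y$ in some set $T$ with $\PP^Y(T)=1$.
If $Y$ is uniform on $T=(0,1)\cup(2,3)$, the threshold $1$ cannot be approached from the right
within $T$, so right-continuity alone does not reach it. We will approach all thresholds from
the left instead.
\end{example}

\section{Verifying the axioms of a dependence measure}

A functional $\kappa$ is a \emph{(directed) dependence measure} if the following holds for all
$(X,Y)$ with $Y$ non-degenerate, see, e.g., \cite{ALFT,Cha,Tru}:
\begin{enumerate}[({A}1)]
\item $0\le\kappa(Y|X)\le1$.
\item $\kappa(Y|X)=0$ exactly when $X$ and $Y$ are independent.
\item $\kappa(Y|X)=1$ exactly when $Y$ is completely dependent on $X$, meaning that $Y=f(X)$
almost surely for a Borel function $f\colon\R\to\R$.
\end{enumerate}

\subsection{The main theorem}\label{sec:main}

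One lemma handles the thresholds for both (A2) and (A3).

\begin{lemma}\label{lem}
Let $\cC\subseteq\cA$ be a $\sigma$-algebra. If the almost sure identity
$U_y=\PP(Y\le y|\cC)$ holds for $\PP^Y$-almost every $y$, then it holds for every $y\in\R$.
\end{lemma}

\begin{proof}
Let $T$ be a Borel set of such $y$ with $\PP(Y\in T)=1$, and fix $t\in\R$. If
$T\cap(-\infty,t]$ is empty, then $\PP(Y\le t)=0$ and both sides vanish at $t$. Otherwise choose
$y_1\le y_2\le\cdots$ in this set converging to its supremum, all equal to the supremum if it is
attained. On $\{Y\in T\}$ we have $\1_{\{Y\le y_n\}}\uparrow\1_{\{Y\le t\}}$, so conditional
monotone convergence carries the identity from the $y_n$ to $t$.
\end{proof}

\begin{theorem}[Measures of directed dependence, {\cite[Theorem 3.2]{ALFT}}]\label{thm}~\\
Let $\varphi\colon[-1,1]\to\R$ be convex with $\varphi(0)=0$ and strictly convex in $0$. Then
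\begin{equation}\label{eq:alpha}
\alpha_\varphi
=\int_{\R^2}\int_\R\varphi\big(\1_{\{y_1\le y\}}-\1_{\{y_2\le y\}}\big)
\de\PP^Y(y)\de(\PP^Y\otimes\PP^Y)(y_1,y_2)
=c\int_\R F(1-F)\de\PP^Y>0,
\end{equation}
and $\Lambda_\varphi$ satisfies (A1), (A2) and (A3).
\end{theorem}

\begin{proof}
Convexity gives $\varphi(\pm t)\le t\,\varphi(\pm1)$ for $t\in[0,1]$. Hence
\begin{equation}\label{eq:S}
\varphi(0)=0\qquad\text{and}\qquad 0<s(t)\le c\,t\quad\text{for all }t\in(0,1].
\end{equation}
Fix $y$ and write $U,V$ for $U_y,V_y$. We have
$\varphi(U-V)=\varphi((U-V)^+)+\varphi(-(V-U)^+)$, and interchanging $U$ and $V$ in the last term
does not change its expectation. Moreover, $(U-V)^+=U-\min\{U,V\}\le U-UV$. Therefore
\begin{equation}\label{eq:chain}
0\;\le\;\underbrace{\E\,s\big((U-V)^+\big)}_{=\;\E\,\varphi(U-V)}
\;\le\;c\,\E(U-V)^+\;\le\;c\,\E(U-UV)\;=\;c\,F(y)(1-F(y)).
\end{equation}
The two equality cases are
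\begin{align}
\E\,\varphi(U-V)=0&\iff U=F(y)\ \text{ a.s.},\label{eq:min}\\
\E\,\varphi(U-V)=c\,F(y)(1-F(y))&\iff U=\1_{\{Y\le y\}}\ \text{ a.s.}\label{eq:max}
\end{align}
Both implications ``$\Leftarrow$'' follow by substitution. Equality at the left end of
\eqref{eq:chain} forces $U\le V$ a.s., hence $U=V$ a.s.\ by symmetry, and so
$2\V(U)=\E(U-V)^2=0$. Equality at the right end forces $\min\{U,V\}=UV$ a.s. This fails whenever
both $U$ and $V$ lie in $(0,1)$, which happens with probability $\PP(0<U<1)^2$. So
$U\in\{0,1\}$ a.s., and conditioning on $X$ gives $\E(\1_{\{Y\le y\}}-U)^2=\E[U(1-U)]=0$.

\smallskip\noindent
(A1) and eq.~\eqref{eq:alpha}: Integrating \eqref{eq:chain} gives
$0\le D_\varphi(Y|X)\le c\int F(1-F)\de\PP^Y$. The upper bound depends only on $\PP^Y$. By
\eqref{eq:max} it is attained by $D_\varphi(Y|Y)$, which is the double integral in
\eqref{eq:alpha}. So both equal $\alpha_\varphi$. For positivity, take $t$ with $0<F(t)<1$ and
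independent copies $Y_1,Y_2,Y_3$ of $Y$. By the symmetry between $Y_1$ and $Y_2$,
\[
\int_\R F(1-F)\de\PP^Y=\PP(Y_1\le Y_2<Y_3)\ge\PP(Y_1\le Y_2\le t<Y_3)
\ge\tfrac12F(t)^2(1-F(t))>0.
\]

\noindent
(A2): By \eqref{eq:chain} and \eqref{eq:min}, $\Lambda_\varphi(Y|X)=0$ means that $U_y=F(y)$
a.s.\ for $\PP^Y$-almost every $y$. By Lemma \ref{lem} with $\cC=\{\emptyset,\Omega\}$, this is
equivalent to the same identity for every $y$, that is, to independence.

\smallskip\noindent
(A3): By \eqref{eq:chain} and \eqref{eq:max}, $\Lambda_\varphi(Y|X)=1$ means that
$U_y=\1_{\{Y\le y\}}$ a.s.\ for $\PP^Y$-almost every $y$. By Lemma \ref{lem} with $\cC=\cA$, this
is equivalent to the same identity for every $y$. The identity clearly holds if $Y=f(X)$ a.s.
Conversely, if it holds for every $y$, then the real-valued Borel function
$f(x):=\inf\{q\in\mathbb{Q}:F_{Y|X=x}(q)\ge\frac12\}$ satisfies
$f(X)=\inf\{q\in\mathbb{Q}:Y\le q\}=Y$ a.s.
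\end{proof}

\begin{remark}
\begin{enumerate}[(a)]
\item The chord bound and the inequality $\min\{u,v\}\ge uv$, with its equality case, are taken
from the proof of part (iii) of \cite[Theorem 3.2]{ALFT}. The form $(u-v)^+\le u(1-v)$ also
appears in the proof of \cite[Lemma 2.2]{Sib}. What we add is the symmetrization, after which
these two estimates carry the whole theorem. The convex order lemma and the chain of Jensen
inequalities in \cite{ALFT} are no longer needed, and negative values of $\varphi$ require no
attention.
\item That the extreme cases correspond to constant and to $\{0,1\}$-valued conditional
probabilities is well known, see \cite{AF,AC,Cha}. The content of Lemma \ref{lem} appears, for
survival functions, within the proofs of Azadkia and Chatterjee \cite{AC}, who treat atoms,
points of increase and the remaining thresholds one after the other. Approximating the event
$\{Y\le t\}$ from inside covers all of these at once. Here it replaces both the disintegration
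argument of \cite{ALFT} and the appeal to \cite{AC,Tru}. It also supplies the passage to all
thresholds in (A2), which \cite{ALFT} leaves to the reader.
\item The proof never uses that $X$ is real. It applies unchanged to an $X$ with values in any
measurable space.
\end{enumerate}
\end{remark}

\subsection{Additional consequences}\label{sec:add}

Convexity entered only through \eqref{eq:S}. This condition cannot be weakened, a fact that we
have not seen stated elsewhere.

\begin{proposition}[Admissible functions]\label{prop:exact}~\\
Let $\varphi\colon[-1,1]\to\R$ be bounded and Borel measurable. Then $\Lambda_\varphi$ is a
well-defined dependence measure if and only if \eqref{eq:S} holds.
\end{proposition}

\begin{proof}
Sufficiency was shown in the proof of Theorem \ref{thm}. For necessity, note that an independent
pair has $D_\varphi(Y|X)=\varphi(0)$, so $\varphi(0)=0$ by (A2). Given $t\in(0,1]$ and
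$\varepsilon\in(0,1)$, let $X,Y$ take values in $\{0,1\}$ with $\PP(X=1)=\varepsilon$ and
$\PP(Y=0|X=x)=tx$. Only $y=0$, which has mass $\varepsilon t$, contributes to \eqref{eq:D2}.
Using (A3) for the pair $(Y,Y)$ we get
\[
D_\varphi(Y|X)=\varepsilon^2t(1-\varepsilon)\,s(t),\qquad
\alpha_\varphi=D_\varphi(Y|Y)=\varepsilon^2t^2(1-\varepsilon t)\,c.
\]
Since $X$ and $Y$ are dependent, (A1) and (A2) give
$0<(1-\varepsilon)s(t)\le(1-\varepsilon t)\,c\,t$. Thus $s(t)>0$, and letting
$\varepsilon\downarrow0$ yields $s(t)\le ct$.
\end{proof}

\begin{example}[A non-convex admissible function]~\\
The function $\varphi(t)=|t|(2+\cos2\pi t)$ satisfies \eqref{eq:S} with $c=6$, so it induces a
dependence measure. It is not convex, because $\varphi(0)=0$ and
$\varphi(\frac14)=\varphi(\frac12)=\frac12$.
\end{example}

The companion result in \cite{ALFT} compares conditional expectations instead of conditional
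distribution functions. We state it before normalization. Its upper bound comes from Jensen's
inequality, as in \cite{ALFT}. In the equality case, the variables $U_y,V_y$ replace the study
of the supports of the conditional distributions.

\begin{theorem}[Measures of explainability, {\cite[Theorem 2.2]{ALFT}}]~\\
Let $\psi\colon\R\to\R$ be convex with $\psi(0)=0$ and strictly convex in $0$, and let
$\psi(2Y)$ and $\psi(-2Y)$ be integrable. Put $R:=\E(Y|X)$ and $R':=\E(Y'|X')$. Then
\[
0\le\E\,\psi(R-R')\le\E\,\psi(Y-Y'),
\]
and the right-hand side is positive and finite. The lower bound is attained exactly when
$R=\E Y$ a.s., and the upper bound exactly when $R=Y$ a.s.
\end{theorem}

\begin{proof}
Form $s$ and $c$ from $\psi$. Since $s(t)\ge c|t|$ for $|t|\ge1$, the variable $Y$ is integrable.
So is $\psi(Y-Y')$, which lies between a multiple of $Y-Y'$ and
$\frac12(\psi(2Y)+\psi(-2Y'))$. Jensen's inequality
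\begin{equation}\label{eq:J}
\psi(R-R')\le\E\big(\psi(Y-Y')\,\big|\,X,X'\big)
\end{equation}
shows in the same way that $\psi(R-R')$ is integrable, and gives the upper bound. The
symmetrization $\E\,\psi(R-R')=\E\,s((R-R')^+)$ gives the lower bound and its equality case, as
in \eqref{eq:min}. Applied to $Y,Y'$, it gives $\E\,\psi(Y-Y')>0$.

The upper bound is clearly attained if $R=Y$ a.s. Conversely, suppose that \eqref{eq:J} is a.s.\
an equality. Then the conditional distribution of $Y-Y'$ is a.s.\ concentrated on an interval on
which $\psi$ agrees with a supporting line. Since $s(t)>0$ for $t\ne0$, such an interval does not
have $0$ in its interior. Hence, for every $y$,
\[
0\le U_y(1-V_y)\cdot V_y(1-U_y)\le\PP(Y<Y'|X,X')\,\PP(Y'<Y|X,X')=0\quad\text{a.s.}
\]
Taking expectations yields $(\E[U_y(1-U_y)])^2=0$, so $U_y=\1_{\{Y\le y\}}$ a.s. As in the proof
of (A3), $Y=f(X)$ a.s., and therefore $R=Y$ a.s.
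\end{proof}

\end{document}
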